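\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{{\bf R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathsf{D}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Positive solutions for Dunkl Laplacians]{Symmetry and classification of positive solutions for Dunkl Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k$ be the Dunkl Laplacian of an arbitrary root system in $\R^d$, with homogeneous dimension $N>2$. We prove that the equation $-\Delta_ku=u^p$ has no positive solution on $\R^d$ when $1<p<\frac{N+2}{N-2}$, and that for $p=\frac{N+2}{N-2}$ its positive solutions are exactly the functions
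\begin{align*}
u(x)=\Big(\frac{a\sqrt{N(N-2)}}{a^2+|x-x_0|^2}\Big)^{(N-2)/2},
\end{align*}
where $a>0$ and $x_0$ is fixed by the reflection group. No invariance, decay or integrability of $u$ is assumed. The corresponding result holds for the Riesz kernels of every order.

When the rank is smaller than $d$, as in Dyson's model, we also show that positive solutions of the Lane--Emden and Brezis--Nirenberg problems in the ball are radial. These are Dunkl counterparts of theorems of Gidas--Spruck, Caffarelli--Gidas--Spruck, Chen--Li--Ou and Gidas--Ni--Nirenberg.
\end{abstract}

\maketitle

\section{Introduction}

The Dunkl Laplacian $\Delta_k$, introduced in \cite{D}, deforms the Laplacian of $\R^d$ by a singular drift and by jumps across the walls of a root system. Its linear potential theory is well developed. The Newton kernel was studied by Gallardo and Rejeb \cite{GR}, and the Green function of the ball by Graczyk, Luks and R\"osler \cite{GLR}. Graczyk, Luks and Sawyer \cite{GLS}, motivated in part by partial differential equations, found two-sided bounds for the invariant Newton and Poisson kernels in the complex and product cases. Further kernel estimates are given in \cite{DH,GSa}.

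In this paper we solve the basic nonlinear equation attached to these kernels. Let $K_s$ be the kernel of $(-\Delta_k)^{-s}$, so that $K_1$ is the Newton kernel, and let $\omega_k$ and $N$ be the Dunkl weight and homogeneous dimension. For every root system and every multiplicity, we find all positive continuous solutions of
\begin{align}\label{IE}
u(x)=\int_{\R^d}K_s(x,x')\,u(x')^p\,\omega_k(x')\,dx',\qquad 1<p\le\frac{N+2s}{N-2s}.
\end{align}
Solutions exist only for the critical exponent. Each of them is radial about some point, even when the equation is invariant under only finitely many isometries. Our second result is radial symmetry for Dirichlet problems in the ball, for root systems of rank less than $d$.

For the classical Laplacian, nonexistence is due to Gidas and Spruck \cite{GS}, the classification to Caffarelli, Gidas and Spruck \cite{CGS}, and symmetry in the ball to Gidas, Ni and Nirenberg \cite{GNN}. The integral equation was solved by Chen, Li and Ou \cite{CLO} and by Li \cite{Li}. In the Dunkl setting, the closest earlier work concerns the constant in the Sobolev inequality \cite{Ve} and the existence of its extremals \cite{AAP}; see also \cite{Re} for a semilinear problem on annuli. Variational results of this kind concern only solutions of least energy. To our knowledge, arbitrary positive solutions had not been classified even in rank one.

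The two classical methods do not apply directly. Moving planes requires reflection in hyperplanes of every direction and position, and $\Delta_k$ does not commute with these reflections. The integral identities of \cite{GS}, whose analogues replace moving planes in convex cones \cite{CFR}, rest on the chain rule, which fails because of the jumps.

We use only one family of reflections: for \eqref{IE}, the inversions in spheres centred at the origin. They provide a positive solution of the linearized equation on a hemisphere. We then differentiate the equation along rotations of the sphere and take its divided differences along the roots. These operations do not commute with the kernel, but they do not raise the degree of a polynomial, and this forces the total commutation error to have a sign (Proposition \ref{key}). The divided differences produce a second error, which comes from the nonlinearity. We show that it also has the right sign (Lemma \ref{secant}), because solutions have a logarithmic convexity property (Proposition \ref{convex}).

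Section \ref{sec:prelim} contains the background and the statements. Section \ref{sec:sphere} treats rotations and divided differences on the sphere, and Section \ref{sec:one} contains two lemmas in one variable. In Section \ref{sec:cyl} we move both problems to a cylinder and study the shape of solutions along its axis. The main theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Root systems and Dunkl operators}

Our general reference is \cite{DX}. Let $\Phi\neq\emptyset$ be a reduced root system in $\R^d$, not necessarily crystallographic, normalized by $|\alpha|^2=2$. We write $\alpha(x)=\langle\alpha,x\rangle$, and denote by $\sigma_\alpha$ the reflections, by $W$ the group they generate and by $\Phi_+$ a positive subsystem. The space of $W$-fixed vectors is $\Phi^\perp$.

Let $k:\Phi\to(0,\infty)$ be $W$-invariant. Roots of multiplicity zero can be deleted, so every multiplicity $k\ge0$, $k\not\equiv0$, is covered. Put
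\begin{align*}
\kappa=\sum_{\alpha\in\Phi_+}k(\alpha),\qquad N=d+2\kappa,\qquad \omega_k(x)=\prod_{\alpha\in\Phi_+}|\alpha(x)|^{2k(\alpha)}.
\end{align*}
The Dunkl Laplacian is
\begin{align*}
\Delta_kf=\Delta f+2\sum_{\alpha\in\Phi_+}k(\alpha)L_\alpha f,\qquad
L_\alpha f(x)=\frac{\langle\nabla f(x),\alpha\rangle}{\alpha(x)}-\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)^2}.
\end{align*}
Each $L_\alpha$ maps polynomials to polynomials and lowers the degree by at least two. We write $B$ for the open unit ball, $S=\partial B$, and $d\nu=\omega_k(\theta)\,d\theta$ on $S$.

By R\"osler's theorem \cite{Ro}, the Dunkl kernel is $E_k(x,x')=\int e^{\langle x,\eta\rangle}d\mu_{x'}(\eta)$, where $\mu_{x'}$ is a probability measure on the convex hull of $Wx'$. Let $m_{x,x'}$ be the law of $z=\langle x,\eta\rangle$ under $\mu_{x'}$. Its Laplace transform is $\zeta\mapsto E_k(\zeta x,x')$, so the standard properties of $E_k$ give the following.
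\begin{itemize}
\item[(M1)] $m_{x,x'}$ is supported in $[-|x||x'|,|x||x'|]$, and $m_{x,x'}=m_{x',x}=m_{wx,wx'}$ for $w\in W$.
\item[(M2)] For $a>0$ and $e\in\Phi^\perp$, the measure $m_{ax+e,x'}$ is the image of $m_{x,x'}$ under $z\mapsto az+\langle e,x'\rangle$.
\end{itemize}
We use the same notation when $\Phi$ is regarded as a root system in $\R^d\times\R$.

\subsection{Riesz, Green and Poisson kernels}

Throughout the paper,
\begin{align*}
0<s<\frac N2,\qquad b=\frac N2-s,\qquad p^*=\frac{N+2s}{N-2s}=\frac{N-b}{b}.
\end{align*}
The Riesz kernel (see \cite{GIT}) is
\begin{align*}
K_s(x,x')=c_s\int\frac{dm_{x,x'}(z)}{(|x|^2+|x'|^2-2z)^{b}},\qquad c_s=\frac{2\,\Gamma(b)}{4^s\,\Gamma(s)\,\Gamma(N/2)\,\nu(S)}.
\end{align*}
For $N>2$ and $s=1$, the Green function of $RB$ and the Poisson kernel of $B$ are
\begin{align*}
G_R(x,x')&=c_1\int\Big[(|x|^2+|x'|^2-2z)^{-b}-(R^2+R^{-2}|x|^2|x'|^2-2z)^{-b}\Big]dm_{x,x'}(z),\\
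P_k(x,\theta)&=\frac1{\nu(S)}\int\frac{1-|x|^2}{(1+|x|^2-2z)^{N/2}}\,dm_{x,\theta}(z).
\end{align*}
Note that $G_R$ increases with $R$. The Poisson--Jensen formula of \cite{GLR} states that if $u$ is $C^2$ and $\Delta_ku\le0$ in a neighbourhood of $R\overline B$, then for $|x|<R$
\begin{align}\label{PJ}
u(x)=-\int_{RB}G_R(x,x')\,\Delta_ku(x')\,\omega_k(x')\,dx'+\int_SP_k(x/R,\theta)\,u(R\theta)\,d\nu(\theta).
\end{align}

We shall also use Schur's test. Let $A$ be an integral operator with a symmetric kernel $a>0$, and let $\chi>0$ satisfy $A\chi<\infty$. For real $g$ with $\int g^2A\chi/\chi<\infty$,
\begin{align}\label{Schur}
\int g^2\,\frac{A\chi}{\chi}-\langle Ag,g\rangle=\frac12\iint a(\xi,\xi')\chi(\xi)\chi(\xi')\Big(\frac{g(\xi)}{\chi(\xi)}-\frac{g(\xi')}{\chi(\xi')}\Big)^2\ge0.
\end{align}
Equality holds only if $g$ is a multiple of $\chi$.

\subsection{Main results}

\begin{theorem}\label{main}
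Let $0<s<N/2$ and $1<p\le p^*$. A continuous function $u\ge0$ on $\R^d$, not identically zero, satisfies \eqref{IE} at every point if and only if $p=p^*$ and
\begin{align}\label{bubble}
u(x)=\Big(4^s\,\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}\Big)^{\frac{b}{2s}}\Big(\frac{a}{a^2+|x-x_0|^2}\Big)^{b}
\end{align}
for some $a>0$ and $x_0\in\Phi^\perp$.
\end{theorem}

In the next two theorems $N>2$ and $s=1$, so that $p^*=(N+2)/(N-2)$.

\begin{theorem}\label{pde}
Let $u\in C^2(\R^d)$ be nonnegative and satisfy $-\Delta_ku=u^p$. If $1<p<p^*$, then $u=0$. If $p=p^*$, then $u=0$ or $u$ is given by \eqref{bubble}.
\end{theorem}

On radial functions $\Delta_k=\partial_r^2+\frac{N-1}r\partial_r$. The Emden--Fowler equation therefore gives positive solutions for all $p\ge p^*$, and the range of nonexistence cannot be extended upwards.

\begin{theorem}\label{ball}
Suppose that the rank of $\Phi$ is less than $d$. Let $f(u)=\sum_ja_ju^{p_j}$ be a finite sum with $a_j>0$ and $1\le p_j\le p^*$, where at least one $p_j<p^*$. Then every solution $u\in C^2(B)\cap C(\overline B)$ of
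\begin{align}\label{DP}
-\Delta_ku=f(u)\ \text{ and }\ u>0\ \text{ in }B,\qquad u=0\ \text{ on }S,
\end{align}
is radial. For $f(u)=u^p$ with $1<p<p^*$, there is exactly one solution.
\end{theorem}

This includes the Brezis--Nirenberg nonlinearity $\lambda u+u^{p^*}$, $\lambda>0$. We do not know whether Theorem \ref{ball} holds when the rank equals $d$.

\begin{example}\rm
Let $\Phi=A_{d-1}$ in $\R^d$, with multiplicity $k$. On symmetric functions, $\frac12\Delta_k$ is the generator of Dyson's Brownian motion with parameter $2k$. Here $N=d+kd(d-1)$ and $\Phi^\perp=\R(1,\dots,1)$, so all three theorems apply. In the complex case $k=1$, the critical exponent for $s=1$ is $(d^2+2)/(d^2-2)$.
\end{example}

\section{Analysis with roots on the sphere}\label{sec:sphere}

\subsection{Zonal operators}

Let $\bS$ be the unit sphere of $\R^d\times\R$, with points $\xi=(\xi_1,\dots,\xi_d,y)$ and measure $d\gamma=\omega_k(\xi)\,d\xi$. Norms and scalar products in this section are those of $L^2(\gamma)$. Let $\mathcal P_n$ be the space of restrictions to $\bS$ of polynomials of degree at most $n$, and let $\Pi_n$ be the orthogonal projection onto it. Put $f_n=(\Pi_n-\Pi_{n-1})f$, with $\Pi_{-1}=0$.

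The range of $\Pi_n-\Pi_{n-1}$ is the space of $h$-harmonics of degree $n$. On it, the spherical part of the Dunkl Laplacian of $\R^{d+1}$ equals $-n(n+N-1)$, see \cite{DX}. Hence, for polynomials $f$,
\begin{align}\label{form}
\sum_nn(n+N-1)\|f_n\|^2=\|\nabla_{\bS}f\|^2+\sum_{\alpha\in\Phi_+}k(\alpha)\Big\|\frac{f-f\circ\sigma_\alpha}{\alpha}\Big\|^2.
\end{align}
Let $\cD$ be the Hilbert space of those $f\in L^2(\gamma)$ for which the left side is finite. Polynomials are dense in $\cD$, so its elements are locally in $W^{1,2}$ away from the walls.

The Funk--Hecke formula of Xu \cite{Xu} states that, for $g\in C[-1,1]$, the operator with kernel $\int g\,dm_{\xi,\xi'}$ acts on $h$-harmonics of degree $n$ as multiplication by
\begin{align}\label{FH}
c\int_{-1}^1g(z)\,\frac{C_n(z)}{C_n(1)}\,(1-z^2)^{N/2-1}\,dz.
\end{align}
Here $C_n$ is the Gegenbauer polynomial of index $(N-1)/2$, and $c>0$ does not depend on $g$ or $n$. By truncation, the formula extends to $g(z)=(2-2z)^{-b}$.

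Let $\cK$ be the operator with kernel
\begin{align*}
\cK(\xi,\xi')=c_s\int(2-2z)^{-b}\,dm_{\xi,\xi'}(z).
\end{align*}
Rodrigues' formula and $n$ integrations by parts turn \eqref{FH} into
\begin{align*}
\frac{c}{2^n(N/2)_n}\int_{-1}^1 g^{(n)}(z)(1-z^2)^{n+N/2-1}dz,
\end{align*}
which is a beta integral. Thus the eigenvalues of $\cK$ are
\begin{align}\label{eig}
\lambda_n=\lambda_0\,\frac{(b)_n}{(N-b)_n},\qquad 0<\lambda_0<\infty.
\end{align}
They decrease to $0$.

\begin{lemma}\label{sob}
Let $v\in L^2(\gamma)$ and $u=\cK v$. If $|v(\xi)-v(\xi')|\le L(|u(\xi)-u(\xi')|+|\xi-\xi'|)$ almost everywhere for some constant $L$, then $u,v\in\cD$.
\end{lemma}

\begin{proof}
Let $S_j\ge0$ be the kernel associated with $g(z)=(1+z)^j$, normalized by $S_j1=1$. By the same computation, its eigenvalues are $s_{j,n}=\prod_{i=0}^{n-1}\frac{j-i}{j+N+i}\in[0,1]$. Therefore $j(1-s_{j,n})\to n(n+N-1)$ as $j\to\infty$. Put
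\begin{align*}
\mathcal E_j(f)=\sum_nj(1-s_{j,n})\|f_n\|^2=\frac j2\iint S_j(\xi,\xi')\,(f(\xi)-f(\xi'))^2\,d\gamma\,d\gamma.
\end{align*}
The hypothesis gives $\mathcal E_j(v)\le2L^2\mathcal E_j(u)+C$. Splitting the sum at degree $n$ gives $\mathcal E_j(u)\le C(n)+\lambda_n^2\,\mathcal E_j(v)$. The constants do not depend on $j$. If we choose $n$ with $2L^2\lambda_n^2<1$, we see that both sequences are bounded, and Fatou's lemma applies.
\end{proof}

\subsection{Rotations and divided differences}

Fix $l\le d$ such that $\Phi$ lies in the span of the first $l$ coordinate vectors. For $1\le i\le l$ and $\alpha\in\Phi_+$, define
\begin{align*}
\sD_if=y\,\frac{\partial f}{\partial\xi_i}-\xi_i\frac{\partial f}{\partial y},\qquad
\sD_\alpha f=\sqrt{k(\alpha)}\;y\,\frac{f-f\circ\sigma_\alpha}{\alpha},
\end{align*}
and let $\sD f$ be the vector with all these components. By \eqref{form}, $\sD$ is bounded from $\cD$ to vector-valued $L^2(\gamma)$. The operators $\cK$ and $\Pi_n$ act on vectors componentwise.

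The next inequality is our substitute for rotation invariance.

\begin{proposition}\label{key}
Let $v\in\cD$ and $u=\cK v$. For every vector $g$ with components in $L^2(\gamma)$,
\begin{align}\label{keyineq}
2\langle\sD u,g\rangle-\langle\cK g,g\rangle\le\langle\sD u,\sD v\rangle.
\end{align}
\end{proposition}

\begin{proof}
The vector fields $\sD_i$ are divergence free on $\bS$, and
\begin{align*}
\sum_i(\sD_i\log\omega_k)\,\sD_if=2\sum_{\alpha\in\Phi_+}k(\alpha)\Big(y^2\,\frac{\langle\nabla f,\alpha\rangle}{\alpha}-y\,\partial_yf\Big).
\end{align*}
Let $f,f'$ be polynomials. In $\langle\sD f,\sD f'\rangle$, integrate by parts in the terms $\sD_i$ and substitute $\xi\mapsto\sigma_\alpha\xi$ in the terms $\sD_\alpha$. This is legitimate because $\omega_k/|\alpha(\xi)|$ is integrable. We get
\begin{align*}
\langle\sD f,\sD f'\rangle=-\langle\mathcal Lf,f'\rangle,\qquad
\mathcal L=\sum_i\sD_i^2-2\kappa\,y\,\partial_y+2y^2\sum_{\alpha\in\Phi_+}k(\alpha)L_\alpha.
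\end{align*}
The identity extends by density to $f'\in\cD$. Since $\mathcal L$ preserves $\mathcal P_n$, it gives $\langle\sD\Pi_nv,\sD(v-\Pi_nv)\rangle=0$. Every component of $\sD$ also preserves $\mathcal P_n$. Hence
\begin{align*}
2\langle\sD\Pi_nv,g\rangle-\langle\Pi_ng,g\rangle
=2\langle\sD\Pi_nv,\Pi_ng\rangle-\|\Pi_ng\|^2
\le\|\sD\Pi_nv\|^2=\langle\sD\Pi_nv,\sD v\rangle.
\end{align*}
Finally $\cK=\sum_n(\lambda_n-\lambda_{n+1})\Pi_n$, with positive summable coefficients by \eqref{eig}. Summing the last inequality with these coefficients gives \eqref{keyineq}.
\end{proof}

\section{Two lemmas in one variable}\label{sec:one}

\subsection{Logarithmic convexity in $t^2$}

For a positive $C^2$ function $f$ and $t>0$, put
\begin{align*}
Y[f]=-f''+\frac{f'}t+\frac{f'^2}f=f\Big(P'-\frac Pt\Big),\qquad\text{where } P=-\frac{f'}f.
\end{align*}
Thus $Y[f]\le0$ means that $P/t$ is nonincreasing, that is, $\log f$ is a convex function of $t^2$. The quotient $Y[f]/f$ is linear in $\log f$. By the Cauchy--Schwarz inequality, $Y$ is sublinear: $Y[\int f_\tau\,d\pi]\le\int Y[f_\tau]\,d\pi$ for positive measures $\pi$, whenever differentiation under the integral is allowed.

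We call $h$ a \emph{Gaussian mixture} if $h(t)$ is a nonzero completely monotone function of $t^2$ for $t\ne0$. By Bernstein's theorem, this means that $h(t)=\int e^{-\mu t^2}d\pi(\mu)$ for a nonzero positive measure $\pi$ on $[0,\infty)$. The product formula for the sine gives
\begin{align*}
\cosh t-\cos\vartheta=\frac{t^2+\vartheta^2}2\prod_{n\ge1}\frac{(t^2+(2\pi n+\vartheta)^2)(t^2+(2\pi n-\vartheta)^2)}{(2\pi n)^4}.
\end{align*}
Products and pointwise limits of completely monotone functions are completely monotone. Therefore
\begin{align}\label{mix}
(\cosh t-z)^{-\beta}\ \text{ is a Gaussian mixture for all }|z|\le1\text{ and }\beta\ge0.
\end{align}

\begin{lemma}\label{heat}
Let $f\in C^2(\R)$ be positive, even and nonincreasing on $(0,\infty)$, with $f''$ bounded. Let $h$ be an integrable Gaussian mixture. Then, for $t>0$,
\begin{align*}
Y[h*f](t)\le\int_0^\infty\big(h(t-t')-h(t+t')\big)\,Y[f]_+(t')\,dt'.
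\end{align*}
The inequality is strict unless $Y[f]_+\equiv0$.
\end{lemma}

\begin{proof}
We argue by the heat flow, in the spirit of \cite{BL}. By sublinearity, it suffices to treat $h(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$. Let $f_\tau=h*f$ and $Y=Y[f_\tau]$, and let $w(\tau,t)$ be the right side of the inequality. The function $w$ is bounded and solves the heat equation.

Each $f_\tau$ is positive, even and nonincreasing on $(0,\infty)$. Positivity implies $f_\tau'^2\le2\|f''\|_\infty f_\tau$. Hence $Y$ is bounded and continuous on $\{\tau\ge0,\ t\ge0\}$, and it vanishes for $t=0$.

The function $P=-f_\tau'/f_\tau\ge0$ solves $\partial_\tau P=P''-2PP'$. For $Z=P'-P/t$, this gives
\begin{align*}
\partial_\tau Z=Z''-2PZ'-2\Big(\frac1{t^2}+\frac{2P}t+Z\Big)Z.
\end{align*}
Since $Y=f_\tau Z$, we obtain
\begin{align}\label{sub}
(\partial_\tau-\partial_t^2)Y=-2\Big(\frac1{t^2}+\frac{2P}t+Z\Big)Y<0\qquad\text{wherever }Y>0.
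\end{align}
We have $w\ge0$, and $Y\le w$ on the parabolic boundary. The maximum principle for bounded functions gives $Y\le w$.

If $Y[f]_+\not\equiv0$, then $w>0$ for $\tau,t>0$. Equality at such a point would be an interior maximum of $Y-w$ at which $Y>0$, contradicting \eqref{sub}.
\end{proof}

\subsection{A substitute for the chain rule}

\begin{lemma}\label{secant}
Let $U_1,U_2$ be positive $C^2$ functions on $(0,\infty)$ with $U_i'<0$, $Y[U_i]\le0$ and $U_i(t)\to0$ as $t\to\infty$. Let $p\ge1$, let $\rho>0$ be $C^1$ and nonincreasing, and put $V_i=\rho\,U_i^p$. If $\int_0^\infty(U_1-U_2)(V_1-V_2)\sinh^2t\,dt<\infty$, then
\begin{align}\label{I}
\int_0^\infty\Big[(U_1-U_2)^2\,\frac{V_1'+V_2'}{U_1'+U_2'}-(U_1-U_2)(V_1-V_2)\Big]\sinh^2t\,dt\ \in\ [0,\infty].
\end{align}
If $p>1$, the integral vanishes only when $U_1=U_2$.
\end{lemma}

\begin{proof}
The first term of the integrand is nonnegative, so the integral is well defined. Write $U_1=M(1+z)$ and $U_2=M(1-z)$, where $M>0$ and $|z|<1$. Put
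\begin{align*}
P=-M'/M>0,\qquad r=-\rho'/\rho\ge0,\qquad R=\rho M^{p+1}.
\end{align*}
By sublinearity $Y[M]\le0$. Thus $t/P$ is nondecreasing, and so is $w=\sinh^2t/P$.

On $(-1,1)$, define
\begin{align*}
e(z)&=(1+z)^p+(1-z)^p,& o(z)&=(1+z)^p-(1-z)^p,\\
F(z)&=\int_0^z\zeta^2e'(\zeta)\,d\zeta,& G(z)&=pz^2e(z)-z\,o(z)-(p+1)F(z).
\end{align*}
Since $e$ is even and convex, $0\le F\le z^2e$. Also $z\,o\ge2z^2$, so $F\le Cz\,o$. From the identity $pe=o'+ze'$ we get $G'=pze-o$ and $G''=(p+1)ze'\ge0$. As $G(0)=G'(0)=0$, it follows that $G\ge0$. If $p>1$, then $G(z)>0$ for $z\neq0$.

We have $V_1+V_2=\rho M^pe(z)$ and $R'=-(r+(p+1)P)R$. Therefore half of the bracket in \eqref{I} equals
\begin{align*}
R\Big[z^2\Big(p+\frac rP\Big)e-\frac{z^2e'(z)\,z'}P-z\,o\Big]
=RG+\frac{rR}P\,(z^2e-F)-\frac1P\frac{d}{dt}\big(RF(z)\big).
\end{align*}
The middle term is nonnegative. For the last one, the monotonicity of $w$ gives
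\begin{align*}
-\int_\epsilon^Tw\,(RF)'\,dt=(wRF)(\epsilon)-(wRF)(T)+\int_\epsilon^Tw'RF\,dt\ge-(wRF)(T).
\end{align*}
By hypothesis, $\int P\,wRF\,dt\le C\int R\,z\,o(z)\sinh^2t\,dt<\infty$. On the other hand $\int^\infty P\,dt=\infty$, because $M\to0$. Hence $(wRF)(T)\to0$ along some sequence $T\to\infty$. The integral \eqref{I} is thus at least $2\int_0^\infty R\,G(z)\sinh^2t\,dt$.
\end{proof}

\section{The equations on the cylinder}\label{sec:cyl}

\subsection{A common form of the two problems}

We give $\R\times S$ the measure $dt\,d\nu$. We identify it with $\bS$ minus the poles through $\xi=(\theta/\cosh t,\tanh t)$, so that $d\gamma=\cosh^{-N}t\,dt\,d\nu$. Put
\begin{align*}
h_0(t,\theta,\theta')=c_s\int(2\cosh t-2z)^{-b}\,dm_{\theta,\theta'}(z).
\end{align*}
By (M1) and (M2),
\begin{align}\label{conf}
h_0(t-t',\theta,\theta')=e^{b(t+t')}K_s(e^t\theta,e^{t'}\theta')=(\cosh t\cosh t')^{-b}\,\cK(\xi,\xi').
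\end{align}

Apply \eqref{FH} at the point $\xi=(\theta,0)$, with $n=0$ and $g(z)=z^j$. It shows that the moments of the measure $\int m_{\theta,\theta'}\,d\nu(\theta')$ do not depend on $\theta$. Hence $\bar h(t)=\int h_0(t,\theta,\theta')\,d\nu(\theta')$ does not depend on $\theta$ either. This function decays exponentially, and $\int\bar h(t)\cosh^{b-N}t\,dt=\lambda_0$. So $\bar h\in L^1(\R)$.

\medskip
\noindent\underline{Case I: the whole space.}
Let $u\not\equiv0$ be a nonnegative continuous solution of \eqref{IE}. Then $u>0$, since $K_s>0$. Put $\Theta=S$, $h=h_0$, and
\begin{align*}
U(t,\theta)=e^{bt}u(e^t\theta),\qquad V=e^{\beta t}U^p,\qquad \beta=b(p^*-p)\ge0.
\end{align*}

\noindent\underline{Case II: the ball.}
Let $s=1$ and let $u$ solve \eqref{DP}. Letting $R\uparrow1$ in \eqref{PJ} gives $u=\int_BG_1(\cdot,x')f(u(x'))\,\omega_k(x')\,dx'$. Choose coordinates in which the last basis vector lies in $\Phi^\perp$. The stereographic projection
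\begin{align*}
x\longmapsto\xi=\frac{(2x_1,\dots,2x_{d-1},\,1-|x|^2,\,2x_d)}{1+|x|^2}
\end{align*}
maps $B$ onto $\bS\cap\{\xi_d>0\}$. This hemisphere is $\R\times\Theta$, where $\Theta=S\cap\{\theta_d>0\}$.

Let $J=2/(1+|x|^2)=1+\xi_d$, and let $*$ denote the change of sign of the $d$-th coordinate. Then $d\gamma=J^N\omega_k(x)\,dx$. By (M2), $m_{\xi,\xi'}$ and $m_{\xi,\xi'^*}$ are the images of $m_{x,x'}$ under $z\mapsto JJ'z\pm\xi_d\xi_d'$, where $J'=J(x')$. It follows that
\begin{align*}
G_1(x,x')=(JJ')^b\big(\cK(\xi,\xi')-\cK(\xi,\xi'^*)\big).
\end{align*}
Note that $J\cosh t=\cosh t+\theta_d$. Put $h(t,\theta,\theta')=h_0(t,\theta,\theta')-h_0(t,\theta,\theta'^*)$ and
\begin{align*}
U=(\cosh t+\theta_d)^{-b}u,\qquad V=\sum_ja_j(\cosh t+\theta_d)^{-\beta_j}U^{p_j},\qquad\beta_j=b(p^*-p_j)\ge0.
\end{align*}
At least one $\beta_j$ is positive. The kernel can be written as
\begin{align}\label{hB}
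h(t,\theta,\theta')=2b\,c_1\int\!\!\int_{z-2\theta_d\theta_d'}^{z}(2\cosh t-2\zeta)^{-b-1}\,d\zeta\,dm_{\theta,\theta'}(z),
\end{align}
where $|\zeta|\le1$ by (M1).

\medskip
In both cases, $U$ and $V$ are positive and continuous on $\R\times\Theta$, and by \eqref{conf}
\begin{align}\label{cyl}
U=HV:=\int_\R\int_\Theta h(t-t',\theta,\theta')\,V(t',\theta')\,d\nu(\theta')\,dt',\qquad V=\sum_j\rho_jU^{p_j}.
\end{align}
Here the $\rho_j(t,\theta)$ are the $W$-invariant weights displayed above; in Case I there is a single term. We put $Q=\sum_jp_j\rho_jU^{p_j-1}$. By \eqref{mix} and \eqref{hB}, the kernel has the following properties.
\begin{itemize}
\item[(H1)] $h$ is symmetric in $(\theta,\theta')$ and invariant under $(\theta,\theta')\mapsto(w\theta,w\theta')$. As a function of $t$, it is a Gaussian mixture and is strictly decreasing in $|t|$.
\item[(H2)] $0<h\le C(\cosh t-1)^{-b}$ and $\int_\Theta h(t,\theta,\theta')\,d\nu(\theta')\le\bar h(t)$.
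\end{itemize}

\subsection{Symmetry along the axis}

\begin{proposition}\label{even}
In Case I we have $p=p^*$. In both cases, after a dilation of $u$ in Case I, the function $U$ is even in $t$, is nonincreasing in $|t|$, and satisfies $U\le C\cosh^{-b}t$.
\end{proposition}

\begin{proof}
\emph{Step 1: reflection.} We use the method of moving planes in integral form \cite{CLO,Li}, in the variable $t$ only; compare \cite{DQ}. Let $T=\infty$ in Case I and $T=0$ in Case II. Write $U^\tau(t,\theta)=U(2\tau-t,\theta)$, and similarly for other functions. For $t<\tau<T$ we have $\rho_j\le\rho_j^\tau$. Moreover, $U$ and $Q$ are bounded on each set $\{t\le\tau\}$, and $Q\to0$ uniformly as $t\to-\infty$. (In Case I, $Q=p|x|^{2s}u^{p-1}$.)

For $t<\tau$,
\begin{align}\label{refl}
U-U^\tau=\iint_{t'<\tau}\big[h(t-t',\theta,\theta')-h(2\tau-t-t',\theta,\theta')\big](V-V^\tau)\,d\nu\,dt',
\end{align}
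and the bracket is positive. Let $\tau<T$ and $\Omega_\tau=\{t<\tau,\ U>U^\tau\}$. By convexity, $V-V^\tau\le Q\,(U-U^\tau)_+$ on $\{t<\tau\}$. Taking suprema in \eqref{refl}, we see that
\begin{align}\label{small}
\|H(Q1_{\Omega_\tau})\|_\infty<1\quad\Longrightarrow\quad\Omega_\tau=\emptyset.
\end{align}
This applies for all sufficiently negative $\tau$. Let $\tau_0\in(-\infty,T]$ be maximal such that $\Omega_\tau=\emptyset$ for all $\tau<\tau_0$. Then $U$ is nondecreasing in $t$ for $t<\tau_0$.

Suppose that $\tau_0<T$. We claim that $V=V^{\tau_0}$, and hence $U=U^{\tau_0}$. By continuity, $V\le V^{\tau_0}$ on $\{t<\tau_0\}$. If the claim fails, \eqref{refl} gives $U<U^{\tau_0}$ there, so $1_{\Omega_\tau}\to0$ almost everywhere as $\tau\to\tau_0$. For $\tau\le\tau_0+1$, (H2) gives
\begin{align*}
\|H(Q1_{\Omega_\tau})\|_\infty\le\|\bar h\|_1\sup_{t<-L}Q+C\int_{|t|<\epsilon}\bar h\,dt+C_\epsilon\,|\Omega_\tau\cap\{t\ge-L\}|.
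\end{align*}
Choose $L$ large, then $\epsilon$ small, and then $\tau$ close to $\tau_0$. By \eqref{small}, this contradicts the maximality of $\tau_0$, and the claim follows.

In Case II the claim is incompatible with $\tau_0<0$, since then $\rho_j<\rho_j^{\tau_0}$ on $\{t<\tau_0\}$ for some $j$. So $\tau_0=0$. The same argument applies to $U(-t,\theta)$, and Case II is settled.

In Case I, if $\tau_0<\infty$, the claim forces $\beta=0$. The equation is then invariant under translations in $t$, which are the dilations $u\mapsto a^bu(a\,\cdot)$, and we may take $\tau_0=0$. The bound on $U$ holds because $u$ is bounded on $B$.

\emph{Step 2: $\tau_0=\infty$ is impossible in Case I.} Suppose that $U$, and hence $V$, is nondecreasing on $\R$. Let $\bar U(t)$ and $\bar V(t)$ be their integrals over $S$. By monotonicity and Jensen's inequality,
\begin{align*}
\bar U=\bar h*\bar V\ge\tfrac12\|\bar h\|_1\,\bar V\ge c\,e^{\beta t}\,\bar U^p.
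\end{align*}
Since $\bar U$ is positive and nondecreasing, $\beta=0$, and $\bar U$ and $\bar V$ are bounded.

Next, monotonicity implies stability, and stability bounds the energy, as in \cite{F}. The function $\chi(t,\theta)=V(t+1,\theta)-V(t,\theta)$ is nonnegative. It is not identically zero, because $V\to0$ as $t\to-\infty$. Hence $H\chi=U(t+1,\theta)-U(t,\theta)>0$, and convexity gives $\chi\ge pU^{p-1}H\chi$.

Put $E(\tau)=\iint_{t<\tau}UV<\infty$ and $g=V1_{\{t<\tau\}}$. By \eqref{Schur}, $\langle Hg,g\rangle\le E(\tau)/p$. Write $U=Hg+H(V-g)$, and use (H2) and the bound on $\bar V$. For $0<\delta\le1$ we find
\begin{align*}
E(\tau-\delta)\le\langle Hg,g\rangle+C\int_{-\infty}^{\tau-\delta}\!\int_\tau^\infty(\cosh(t'-t)-1)^{-b}\,dt'\,dt\le\frac1pE(\tau)+C\delta^{-2b},
\end{align*}
with $C$ independent of $\tau$. Iterating with $\delta=j^{-2}$ for $j=1,\dots,n$ gives
\begin{align*}
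E(\tau)\le p^{-n}E(\tau+2)+C\sum_{j\ge1}p^{1-j}j^{4b}.
\end{align*}
Letting $n\to\infty$ shows that $E$ is bounded on $\R$. This is impossible, since $\int_SUV\,d\nu$ is positive and nondecreasing in $t$.
\end{proof}

\subsection{Regularity and convexity along the axis}

From now on $U$ is as in Proposition \ref{even}, and primes on functions denote derivatives in $t$. In Case I the only weight is now $\rho_1=1$. In both cases each $\rho_j$ is even, nonincreasing in $|t|$, and bounded together with its first two derivatives. Also $Y[\rho_j]\le0$, by \eqref{mix} and because $Y$ vanishes on Gaussians.

\begin{lemma}\label{C2}
The functions $U$ and $V$ are $C^2$ in $t$, and their first two derivatives are bounded on $\R\times\Theta$. Moreover $U'$ is jointly continuous.
\end{lemma}

\begin{proof}
Let $\varphi_\epsilon$ be a mollifier in $t$ supported in $[-\epsilon,\epsilon]$. Then $U=\varphi_\epsilon*U+H_\epsilon V$, where $H_\epsilon$ has kernel $h-\varphi_\epsilon*h$. Since $h$ is even and decreasing in $|t|$,
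\begin{align}\label{mod}
\iint|h(t+a,\theta,\theta')-h(t,\theta,\theta')|\,d\nu(\theta')\,dt\le2\int_{|t|<|a|}\bar h\,dt.
\end{align}
So the norm $\eta_\epsilon$ of $H_\epsilon$ on $L^\infty$ tends to $0$ with $\epsilon$. Let $\delta^1$ and $\delta^2$ be the first and second differences in $t$ with step $a\in(0,1]$. Then
\begin{align}\label{diff}
\|\delta^iU\|_\infty\le C_\epsilon\,a^i+\eta_\epsilon\|\delta^iV\|_\infty,\qquad i=1,2.
\end{align}
Clearly $\|\delta^1V\|_\infty\le C(a+\|\delta^1U\|_\infty)$. Taking $\epsilon$ small in \eqref{diff}, we conclude that $U$ and $V$ are uniformly Lipschitz in $t$.

If a nonnegative sequence $(A_n)_{n\in\mathbb Z}$ has second differences bounded by $M>0$, then $(A_1-A_0)^2\le2M\max(A_0,A_1)$. Indeed, we may assume $D=A_0-A_1>0$. Then $0\le A_n\le A_0-nD+n(n-1)M/2$, and we take $n=\lceil D/M\rceil$. Furthermore, for $p\ge1$ and $A_0,A_1>0$,
\begin{align*}
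|A_1^p-A_0^p-pA_0^{p-1}(A_1-A_0)|\le C\max(A_0,A_1)^{p-2}(A_1-A_0)^2.
\end{align*}
Since $U$ is bounded, these two facts give $\|\delta^2(U^{p_j})\|_\infty\le C\|\delta^2U\|_\infty$. Hence $\|\delta^2V\|_\infty\le C(a^2+\|\delta^2U\|_\infty)$, and \eqref{diff} shows that $U''$ and $V''$ are in $L^\infty$.

Now $U''=HV''$ is continuous in $t$ by \eqref{mod}. So $U$ is $C^2$ in $t$, and so is $V$, because $U>0$. Finally, $U'$ is a uniform limit of continuous difference quotients.
\end{proof}

Let $H^-$ be the operator on $(0,\infty)\times\Theta$ with the positive symmetric kernel $h(t-t',\theta,\theta')-h(t+t',\theta,\theta')$. It describes the action of $H$ on odd functions. Put $\Psi=-U'$ and $X=-V'$. These functions are nonnegative for $t>0$, and $\int_0^\infty X\,dt=V(0,\theta)>0$. Differentiating \eqref{cyl}, we get for $t>0$
\begin{align}\label{lin}
\Psi=H^-X>0,\qquad X=Q\Psi-\sum_j\rho_j'U^{p_j}\ge Q\Psi.
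\end{align}
The last inequality is an equality in Case I and is strict in Case II.

\begin{proposition}\label{convex}
We have $Y[U(\cdot,\theta)]\le0$ for every $\theta\in\Theta$.
\end{proposition}

\begin{proof}
Let $A=Y[V]_+$. It is bounded by $4\|V''\|_\infty$. Lemma \ref{heat}, applied for almost every $\theta'$, and sublinearity give
\begin{align*}
Y[U]\le H^-A.
\end{align*}
The inequality is strict everywhere unless $A=0$ almost everywhere. On the other hand,
\begin{align*}
Y[V]\le\sum_jY[\rho_jU^{p_j}]=\sum_j\rho_jU^{p_j}\Big(\frac{Y[\rho_j]}{\rho_j}+p_j\frac{Y[U]}U\Big)\le Q\,Y[U].
\end{align*}
If $A$ is not zero almost everywhere, it follows that $A<Q\,H^-A$ everywhere. Multiply by $\Psi$, which is integrable, and use \eqref{lin}:
\begin{align*}
\iint\Psi A<\iint Q\Psi\,H^-A\le\iint X\,H^-A=\iint\Psi A.
\end{align*}
This contradiction shows that $A=0$ almost everywhere. Hence $Y[U]\le0$.
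\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The main inequality}

We return to the sphere and put
\begin{align*}
\tilde u=U\cosh^bt,\quad\tilde v=V\cosh^{N-b}t,\quad\psi=\Psi\cosh^bt,\quad\chi=X\cosh^{N-b}t,\quad\tilde Q=Q\cosh^{N-2b}t.
\end{align*}
In Case I we have $\tilde v=\tilde u^p$, and we take $l=d$ in the definition of $\sD$. In Case II we have $\tilde v=\sum_ja_j(1+\xi_d)^{-\beta_j}\tilde u^{p_j}$. There we extend $\tilde u$ and $\tilde v$ to $\bS$ as odd functions of $\xi_d$, and take $l=d-1$.

In both cases $\tilde u$ is bounded by Proposition \ref{even}, and $\tilde u=\cK\tilde v$ by \eqref{conf}. Lemma \ref{sob} gives $\tilde u,\tilde v\in\cD$. On the set $\bS_+=\{t>0,\ \theta\in\Theta\}$, the chain rule gives
\begin{align}\label{chain}
\sD_i\tilde v=\tilde Q\,\sD_i\tilde u,\qquad1\le i\le l,
\end{align}
since $\sD_i\xi_d=0$ in Case II.

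Call a function on $\bS$ \emph{odd} if it is odd in $y$ and, in Case II, also odd in $\xi_d$. All components of $\sD\tilde u$ and $\sD\tilde v$ are odd. On odd functions, $\cK$ acts as an operator $\cK^-$ on $\bS_+$ with a positive symmetric kernel, and \eqref{lin} says that $\psi=\cK^-\chi$. By $W$-invariance we also have $\psi+\psi\circ\sigma_\alpha=\cK^-(\chi+\chi\circ\sigma_\alpha)$. Put
\begin{align*}
q_i=\frac\chi\psi,\qquad q_\alpha=\frac{\chi+\chi\circ\sigma_\alpha}{\psi+\psi\circ\sigma_\alpha},
\end{align*}
and let $\iota$ run over all the indices $i$ and $\alpha$.

In what follows, integrals and scalar products are taken over $\bS_+$. For odd functions, this only divides \eqref{keyineq} by $2$ or $4$. By \eqref{Schur}, $\langle\cK^-g,g\rangle\le\int g^2/q_\iota\,d\gamma$ for each $\iota$. Apply Proposition \ref{key} to the odd functions which equal $g_\iota=q_\iota1_{\{q_\iota\le L\}}\sD_\iota\tilde u$ on $\bS_+$, and let $L\to\infty$. We obtain
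\begin{align}\label{master}
\sum_\iota\int q_\iota\,(\sD_\iota\tilde u)^2\,d\gamma\le\sum_\iota\int\sD_\iota\tilde u\;\sD_\iota\tilde v\,d\gamma<\infty.
\end{align}

For a root $\alpha$, write $U_1=U(\cdot,\theta)$ and $U_2=U(\cdot,\sigma_\alpha\theta)$, and define $V_1,V_2$ in the same way. Since $y/\alpha(\xi)=\sinh t/\alpha(\theta)$,
\begin{align*}
\sD_\alpha\tilde u\;\sD_\alpha\tilde v\,d\gamma&=\frac{k(\alpha)}{\alpha(\theta)^2}\,(U_1-U_2)(V_1-V_2)\sinh^2t\,dt\,d\nu,\\
q_\alpha(\sD_\alpha\tilde u)^2\,d\gamma&=\frac{k(\alpha)}{\alpha(\theta)^2}\,(U_1-U_2)^2\,\frac{V_1'+V_2'}{U_1'+U_2'}\,\sinh^2t\,dt\,d\nu.
\end{align*}
Let $I_\alpha(\theta)$ be the integral \eqref{I} formed with these functions. By \eqref{chain}, the inequality \eqref{master} becomes
\begin{align}\label{final}
\sum_{i=1}^l\int\Big(\frac\chi\psi-\tilde Q\Big)(\sD_i\tilde u)^2\,d\gamma+\sum_{\alpha\in\Phi_+}k(\alpha)\int_\Theta\frac{I_\alpha(\theta)}{\alpha(\theta)^2}\,d\nu(\theta)\le0.
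\end{align}

The first sum is nonnegative by \eqref{lin}. The integral $I_\alpha(\theta)$ is linear in $V$, and for almost every $\theta$ Lemma \ref{secant} applies to each term $\rho_jU^{p_j}$. Indeed, its hypotheses follow from Propositions \ref{even} and \ref{convex}, from \eqref{lin}, and from the finiteness in \eqref{master}. Thus $I_\alpha\ge0$ almost everywhere. We conclude that \emph{every term of \eqref{final} vanishes}.

\subsection{Entire solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a solution, so that we are in Case I. By Proposition \ref{even}, $p=p^*$. Since $I_\alpha=0$ almost everywhere and $p>1$, Lemma \ref{secant} and continuity show that $U$ is $W$-invariant. Hence $\sD_\alpha\tilde u=\sD_\alpha\tilde v=0$.

Take $g=\sD\tilde v$ in \eqref{keyineq}. Using \eqref{chain} and $\chi=\tilde Q\psi$, we get
\begin{align*}
\sum_i\langle\cK^-\sD_i\tilde v,\sD_i\tilde v\rangle\ge\sum_i\int(\sD_i\tilde v)^2\,\frac\psi\chi\,d\gamma.
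\end{align*}
So equality holds in \eqref{Schur} for each $i$. Thus there is a vector $c\in\R^d$ such that $\sD_i\tilde v=c_i\chi$, that is, $\sD_i\tilde u=c_i\psi$.

On the hemisphere $y>0$, use the coordinates $\eta=(\xi_1,\dots,\xi_d)\in B$. Then $\sD_i=y\,\partial_{\eta_i}$, so $\nabla\tilde u=c\,\psi/y$ away from the walls. Both $\tilde u$ and $\psi/y$ are continuous on $B$. Hence $\tilde u\in C^1(B)$, and the identity holds throughout $B$. By its definition,
\begin{align*}
\psi=b\,y\,\tilde u-\partial_t\tilde u=y\,\big(b\tilde u+\langle\eta,\nabla\tilde u\rangle\big).
\end{align*}
Therefore $(1-\langle c,\eta\rangle)\,\psi/y=b\tilde u>0$, and $\nabla\log\tilde u=b\,c/(1-\langle c,\eta\rangle)$. It follows that
\begin{align*}
\tilde u=C\,(1-\langle c,\eta\rangle)^{-b}.
\end{align*}
Boundedness gives $|c|<1$, and $W$-invariance gives $c\in\Phi^\perp$. The same formula holds for $y<0$, by evenness. With $x=e^t\theta$, we obtain
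\begin{align*}
u(x)=(e^t\cosh t)^{-b}\,\tilde u=2^bC\,\big(1-|c|^2+|x-c|^2\big)^{-b}.
\end{align*}
Undoing the dilation, we see that $u$ is a positive multiple of a function \eqref{bubble}.

It remains to find which multiples are solutions. By \eqref{conf}, the identity $\cK1=\lambda_0$ says that
\begin{align*}
\int K_s(x,x')\,(1+|x'|^2)^{b-N}\omega_k(x')\,dx'=A\,(1+|x|^2)^{-b}
\end{align*}
for a constant $A$. At $x=0$ the left side is a beta integral, which gives $A=4^{-s}\Gamma(N/2-s)/\Gamma(N/2+s)$. So $C(1+|x|^2)^{-b}$ solves \eqref{IE} with $p=p^*$ exactly when $C^{2s/b}=1/A$. By (M2), the critical equation is invariant under the dilations $u\mapsto a^bu(a\,\cdot)$ and under translations along $\Phi^\perp$. This proves both implications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pde}]
Let $R\to\infty$ in \eqref{PJ}. The Green function $G_R$ increases to $K_1$, so the boundary term decreases to a nonnegative limit. This limit is a constant $c$, because $P_k(x/R,\theta)/P_k(0,\theta)\to1$ uniformly in $\theta$. Thus
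\begin{align*}
u(x)=c+\int K_1(x,x')\,u(x')^p\,\omega_k(x')\,dx'.
\end{align*}
In particular $u\ge c$. Since $\int K_1(0,x')\,\omega_k(x')\,dx'=\infty$, we must have $c=0$. Now Theorem \ref{main} applies.
\end{proof}

\subsection{Solutions in the ball}

\begin{proof}[Proof of Theorem \ref{ball}]
We are in Case II, where $\chi/\psi>\tilde Q$ everywhere on $\bS_+$. The vanishing of the terms of \eqref{final} gives $\sD_i\tilde u=0$ for $1\le i\le d-1$. In the coordinates of the ball, $\sD_i=x_d\partial_{x_i}-x_i\partial_{x_d}$, and $u=J^b\tilde u$ with $J$ radial. These vector fields therefore annihilate $u$. Their flows generate $SO(d)$, and $d\ge2$, so $u$ is radial.

Now let $f(u)=u^p$ with $1<p<p^*$. Let $\phi$ be the solution of
\begin{align*}
\phi''+\frac{N-1}r\,\phi'+|\phi|^{p-1}\phi=0,\qquad\phi(0)=1,\quad\phi'(0)=0.
\end{align*}
By Theorem \ref{pde}, $\phi$ has a first zero $r_0$. By scaling and uniqueness for this initial value problem, a radial solution of \eqref{DP} has the form $a^{2/(p-1)}\phi(a|x|)$. Such a function is positive in $B$ and zero on $S$ if and only if $a=r_0$.
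\end{proof}

\end{document}
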